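\documentclass[prd,preprint,nofootinbib]{revtex4}
\usepackage{amssymb,amsmath,amsfonts}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\B}{\mathcal{B}_p}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\Floc}{F_{\rm loc}}
\newcommand{\Fself}{F_{\rm self}}

\begin{document}

\title{World-Volume Theory for Self-Gravitating Blackfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The blackfold theory treats a thin higher-dimensional black hole as a probe brane. We compute the first correction to it for every closed, stationary, neutral blackfold in Minkowski space of any dimension. The free energy acquires a local two-derivative term and a non-local gravitational self-energy, both given explicitly. In codimension three the self-energy dominates. In codimension four the two terms diverge separately, and we show that for a worldvolume of any shape their poles cancel and leave a logarithm. The result agrees with the exact five-dimensional black ring and with ultraspinning Myers-Perry black holes. It gives the first correction to the six-dimensional black ring and to all round odd-spheres. It also removes most of the helical black rings of the probe theory: no helix of fixed shape remains stationary in $D\geq 6$, and only isolated shapes do in $D=5$.
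\end{abstract}

\maketitle

\section{Introduction}

In $D\geq5$ a rotating horizon can have a thickness $r_0$ much smaller than its extent $R$. Emparan, Harmark, Niarchos and Obers described such a black hole as a blackfold, a black $p$-brane bent into a submanifold of the background \cite{EHNO,Essentials}. At leading order in $\epsilon=r_0/R$ the brane is a probe. The probe equations follow from the Einstein equations \cite{EHNOR,CE}, and their solutions include rings, odd-spheres and helical rings \cite{EHNO,NH}. Backreaction was left open in \cite{EHNO}, with the warning that it might prevent some of these solutions from being stationary.

There are two kinds of correction. Those due to the finite thickness of the brane are local and start at order $\epsilon^2$. They have been studied in detail: the Young modulus was computed in \cite{ACHO,CE}, the two-derivative action was classified in \cite{Armas,AH2}, and second-order hydrodynamics was obtained in \cite{CCGS}. Armas and Harmark found the corrected black rings and black tori in codimension five and higher \cite{AH1,AH2}. The other kind is the attraction between distant parts of the brane. In codimensions three and four it is at least as large as the local terms \cite{ACHO}, and for this reason those cases are excluded in \cite{AH1,AP}. They comprise all blackfolds with $p\geq1$ in five and six dimensions. In codimension four the Young modulus is also infinite, so that the six-dimensional ring has been followed beyond leading order only numerically \cite{num}.

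Here we compute the self-gravity of a general stationary blackfold and combine it with the local terms. This gives the complete first correction in every dimension. The method is classical effective field theory with dimensional regularization \cite{EFT}. We also draw on earlier work about the linearized self-interaction of branes \cite{BCM}, the running of black hole response coefficients \cite{KS}, and analytically regularized energies of knots \cite{knots}. The local coefficients are derived again below, since they must be known in the same scheme as the self-energy. What is new is the self-energy, its combination with the local terms, and the consequences for explicit solutions.

We write $n=D-p-3\geq1$, so the codimension is $n+2$. The volume of the unit $m$-sphere is $\Omega_{(m)}$, and our units are $16\pi G=\Omega_{(n+1)}$.

\section{Corrected blackfold equations}

\subsection{The free energy}

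The worldvolume is $\mathbb{R}_t\times\B$, with $\B$ compact, embedded and without boundary. The horizon generator $k=\partial_t+\sum_l\Omega_l\partial_{\phi_l}$ is tangent to it and timelike on it. We let $\epsilon\to0$ at fixed $\B$ and $\Omega_l$. For surface gravity $\kappa=2\pi T$, the velocity and thickness are
\beq
u=k/|k|\,,\qquad r_0=\ell\,|k|\,,\qquad \ell=n/2\kappa\,.
\eeq
Indices $a,b$ run along the worldvolume, $A,B$ along its directions orthogonal to $u$, and $i,j$ along the normal directions. The tangent projector is $h_{\mu\nu}$, the extrinsic curvature is $K_{ab}{}^i$ with trace $K^i$, and $\R$ is the intrinsic Ricci scalar. The acceleration $\dot u_\mu=\nabla_\mu\ln|k|$ and the vorticity are defined by $\nabla_\mu u_\nu=\omega_{\mu\nu}-u_\mu\dot u_\nu$. Then $u^au^bK_{ab}{}^i=\dot u^i$ and $u^bK_{Ab}{}^i=\omega_A{}^i$. A square implies a sum over all free indices. We abbreviate
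\beq
\K_1=K_{ab}{}^iK^{ab}{}_i\,,\qquad
\K_2=u^au^bK_{ac}{}^iK_b{}^c{}_i=\omega_{Ai}^2-\dot u_i^2\,,\qquad
\K_3=\dot u_i^2\,.
\eeq

In the probe theory \cite{EHNO,Essentials} the free energy $F=M-TS-\Omega_lJ_l$, the stress tensor and the equation of equilibrium are
\beq\label{probe}
F_0=\int_{\B}dV\,r_0^n\,,\qquad
\tau^{\mu\nu}=r_0^n\left(n\,u^\mu u^\nu-h^{\mu\nu}\right),\qquad
K^i=n\,\dot u^i\,.
\eeq
Our main result is that
\beq\label{main}
F=F_0+\Floc+\Fself\,,
\eeq
with relative error $O(\epsilon^{\min(4,2n)})$ up to logarithms, where
\begin{align}
\Floc&=\int_{\B}dV\,r_0^{n+2}\left[\frac{\R}{n+2}+(n+1)\dot u_A^2-\frac12\omega_{AB}^2-\frac12\omega_{ij}^2-\lambda_n\E_n\right],\label{Floc}\\
\Fself&=-C\;\FP\int_{\B}\!\int_{\B}dV_x\,dV_y\,\frac{\langle\tau(x),\tau(y)\rangle}{|x-y|^{n+p}}\,,\qquad
C=\frac{\Omega_{(n+1)}}{4(n+p)\Omega_{(n+p+1)}}\,.\label{Fself}
\end{align}
Here $\langle\tau,\tau'\rangle=\tau^{\mu\nu}\tau'_{\mu\nu}-\tau^\mu{}_\mu\tau'^\nu{}_\nu/(D-2)$ in Cartesian components, $\FP$ denotes the finite part, and
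\begin{align}
\E_n&=K_{ABi}^2+(n+1)\dot u_i^2+2(n+1)\omega_{Ai}^2=\K_1+2(n+2)\K_2+(3n+4)\K_3\,,\\
\lambda_n&=\frac{\tan\pi s}{2\pi(2s+1)}\,\frac{\Gamma(1+s)^4}{\Gamma(1+2s)^2}\,,\qquad s=\frac1n\,.\label{lambda}
\end{align}
The two corrections have relative sizes $\epsilon^2$ and $\epsilon^n$. At $n=2$ their sum is to be taken as a limit, which is given in (\ref{n2}). For odd $n\geq5$ the self-energy is smaller than the error quoted, but it is still the whole term of order $\epsilon^n$.

The corrected equations are $\delta F/\delta X^\mu=0$ at fixed $\kappa$ and $\Omega_l$. We shall use two consequences. First, since $F_0$ is stationary, the correction $F_1=\Floc+\Fself$ to the free energy can be evaluated on the probe solution $X_0$. The entropy at fixed charges then changes by $-F_1/T$, and $TS=nF_0$ at leading order, so
\beq\label{dS}
S(M,J_l)=S_0(M,J_l)\left(1-\frac{F_1}{nF_0}\right).
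\eeq
Second, suppose that there is a family $X_0(x)$ of probe solutions with the same $\kappa$ and $\Omega_l$. The displacement $X_1$ obeys $F_0''X_1+F_1'=0$, and $\partial_xX_0$ lies in the kernel of the symmetric operator $F_0''$. A member of the family can therefore survive only if
\beq\label{moduli}
\partial_xF_1[X_0(x)]=0\,.
\eeq

\subsection{Local terms}

The effective theory is Einstein gravity coupled to a local worldvolume action built from $k$ and the geometry. Each derivative costs a factor $\epsilon$, and each further insertion of the brane as a source of gravity costs $\epsilon^n$. We let the number of transverse dimensions be continuous. For generic $n$ these two kinds of powers cannot mix, and the coefficients of the action can be matched unambiguously.

The flat brane is invariant under $O(p)\times O(n+2)$ and time reversal, so only even numbers of derivatives occur. This, together with the power counting, gives the error in (\ref{main}). At two derivatives the list of scalars can be shortened as in \cite{Armas}. The background Ricci tensor is removed by redefining the metric. The two remaining projections of the background Riemann tensor are removed by the Gauss equation. The Raychaudhuri equation
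\beq\label{ray}
\R_{ab}u^au^b=D_a\dot u^a+\omega_{AB}^2
\eeq
and an integration by parts remove $\R_{ab}u^au^b$ and $D_a\dot u^a$. Finally, a displacement of the worldvolume allows us to use the probe equation, $K_{AA}{}^i=(n+1)\dot u^i$. What is left is $r_0^{n+2}$ times
\beq
c_1\R+c_2\dot u_A^2+c_3\omega_{AB}^2+c_4\omega_{ij}^2+c_5K_{ABi}^2+c_6K_{AA}{}^iK_{BB\,i}+c_7\omega_{Ai}^2\,.
\eeq
The coefficients depend only on $n$, because a $p$-fold times a line is a $(p+1)$-fold with the same $n$.

\emph{Transverse rotation.} A Myers-Perry black hole \cite{MP} with one spin in $d$ dimensions has
\beq\label{MPdata}
\mu=r_+^{d-5}(r_+^2+a^2)\,,\qquad
\Omega=\frac{a}{r_+^2+a^2}\,,\qquad
2\kappa=\frac{d-5}{r_+}+\frac{2r_+}{r_+^2+a^2}\,.
\eeq
For $d=n+3$ it is the cross-section of a flat $p$-brane with free energy density $\mu$. At small spin $r_+=\ell(1-2\ell^2\Omega^2/n)$, which gives $\mu=\ell^n(1-\ell^2\Omega^2)$. Since $\omega_{ij}^2=2\Omega^2$, we find $c_4=-1/2$.

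\emph{Intrinsic terms.} Now take $d=n+5$ at large spin, times some flat directions, one of which we call $z$. The Kerr-Schild form of the metric is $\eta_{\mu\nu}+\mu\,l_\mu l_\nu/[r^n(r^2+a^2\cos^2\theta)]$. The radius in the rotation plane is $\rho=\sqrt{r^2+a^2}\,\sin\theta$, and the distance from that plane is $|y|=r\cos\theta$. The second term in the metric is linear in $\mu$ and solves the linearized equations away from the disk $r=0$. Near the disk, $l\to\cos\theta\,(-\tilde u_adx^a+d|y|)$, where $\tilde u$ describes rigid rotation with angular velocity $1/a$. The leading singularity is thus $\tilde r_0^n|y|^{-n}(-\tilde u_adx^a+d|y|)^2$, that of a flat black brane in Eddington coordinates. It fixes the source to be exactly
\beq\label{KS}
T^{ab}=\tilde r_0^n\left(n\,\tilde u^a\tilde u^b-\eta^{ab}\right),\qquad
\tilde r_0^n=\mu a^{-2}\left(1-\rho^2/a^2\right)^{n/2}.
\eeq
Put $e=\ell^2\Omega^2$ and $v=\Omega^2\rho^2$. To first order in $e$, (\ref{MPdata}) gives $1/a=\Omega(1+e)$ and $\mu/a^2=\ell^n(1+3e)$, so that
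\beq\label{Tzz1}
-T^{zz}=r_0^n+e\,\ell^n(1-v)^{\frac n2-1}\left[3-(n+3)v\right].
\eeq

In the effective theory $\delta F=-\frac12\int T^{\mu\nu}\delta g_{\mu\nu}$, and the extrinsic terms do not contribute on a flat disk. The variation $\delta g_{zz}=2\sigma(\rho)$ has $\delta\R=-2\nabla^2\sigma$, and yields
\beq\label{Tzz2}
-T^{zz}=L-2c_1\nabla^2r_0^{n+2}\,,\qquad
L=r_0^n+r_0^{n+2}\,\Omega^2\,\frac{c_2v+2c_3}{(1-v)^2}\,.
\eeq
Comparison with (\ref{Tzz1}) gives
\beq
2c_3+4(n+2)c_1=3\,,\qquad c_2-2(n+2)^2c_1=-(n+3)\,.
\eeq
For a third equation, rescale the metric of the rotation plane by $1+2\sigma(\rho)$. Then $\delta\R=-2\nabla^2\sigma$ and $\delta\omega_{AB}^2=4\Omega^2\rho\sigma'$, up to terms that do not affect the stress at $\rho=0$. At that point
\beq
-(T^{11}+T^{22})=2L-2c_1\nabla^2r_0^{n+2}-8c_3\Omega^2\ell^{n+2}\,.
\eeq
By (\ref{KS}) this must equal $-2T^{zz}$, which requires $c_3=-(n+2)c_1/2$. Hence $c_1=1/(n+2)$, $c_2=n+1$ and $c_3=-1/2$.

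\emph{Elastic terms.} Perturb the static flat brane as
\beq
ds^2=e^{-2\varphi/(n+1)}ds_{n+3}^2+(\delta_{AB}+2\varphi_{AB})(dz^A+\mathcal{A}^Adt)(dz^B+\mathcal{A}^Bdt)\,,
\eeq
where $\varphi=\varphi_{AA}$ and nothing depends on $t$ or $z^A$. This is a Kaluza-Klein reduction to the Einstein frame. At linear order $ds_{n+3}^2$ can be kept equal to the Schwarzschild metric, and $\varphi_{AB}$ and $\mathcal{A}^A$ are free scalar and electrostatic fields on it. Bending corresponds to the dipoles
\beq
\varphi_{AB}=-K_{AB}{}^i\,\hat y_i\,P(r)\,,\qquad
\mathcal{A}^A=-2\omega_A{}^i\,\hat y_i\,Q(r)\,,
\eeq
with $\hat y$ the unit transverse vector and $P,Q\sim r$ at large $r$. In terms of $\zeta=r^n/r_0^n$ the equations are
\beq
\left(\zeta(\zeta-1)P'\right)'=s(s+1)P\,,\qquad
(\zeta-1)\left(\zeta^2Q'\right)'=s(s+1)\zeta Q\,.
\eeq
The regular solutions are $P\propto{}_2F_1(-s,s+1;1;1-\zeta)$ and $Q=n(\zeta-1)P'$. The connection formula for the hypergeometric function gives
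\beq
P=r(1+\dots)+\lambda_n\frac{r_0^{n+2}}{r^{n+1}}(1+\dots)\,,\qquad
Q=r(1+\dots)-(n+1)\lambda_n\frac{r_0^{n+2}}{r^{n+1}}(1+\dots)\,,
\eeq
where the dots are series in $r_0^n/r^n$. The coefficient is $\Gamma(-2s-1)\Gamma(s+1)^2/[\Gamma(-s)^2\Gamma(2s+1)]$, which equals (\ref{lambda}).

In the effective theory, $F_0$ depends only on $ds^2_{n+3}$ at linear order, so it does not source these fields. Their bulk free energy density is
\beq
\frac{1}{16\pi G}\left[(\partial\varphi_{AB})^2+\frac{(\partial\varphi)^2}{n+1}-\frac12(\partial\mathcal{A}^A)^2\right].
\eeq
A field with bulk density $Z(\partial\psi)^2/16\pi G$ and worldvolume term $c\,(\partial_i\psi)^2$ responds to an external gradient $E_i$ as $\psi=E_iy^i\left[1-c/(Zr^{n+2})\right]$. Therefore $c_5=-\lambda_n$, $c_6=-\lambda_n/(n+1)$ and $c_7=-2(n+1)\lambda_n$. These values agree with the Young modulus of \cite{ACHO,CE}, and they complete the derivation of (\ref{Floc}).

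\subsection{Self-energy}

The probe source does not depend on $t$. In harmonic gauge its field is
\beq
\delta g_{\mu\nu}(x)=4C\int_{\B}dV_y\,\frac{\tau_{\mu\nu}(y)-\eta_{\mu\nu}\tau^\rho{}_\rho(y)/(D-2)}{|x-y|^{n+p}}\,.
\eeq
This changes $F_0$ by $-\frac12\int\tau^{\mu\nu}\delta g_{\mu\nu}$, and the quadratic Einstein action cancels one half of the change. The result is (\ref{Fself}). It is gauge invariant on probe solutions, since their stress tensor is conserved. Dimensional regularization amounts to cutting out the region $|x-y|<\delta$ and dropping the powers of $\delta$. This is the meaning of $\FP$.

To see what is dropped, we need the integrand at small separation $d$:
\beq\label{shell}
\int\!\!\int dV_xdV_y\,\langle\tau(x),\tau(y)\rangle\,\delta(|x-y|-d)
=\Omega_{(p-1)}d^{p-1}\!\int dV r_0^{2n}\left[n(n+1)+\frac{d^2}{p}\Q_n+O(d^4)\right].
\eeq
To compute $\Q_n$, use the symmetry between $x$ and $y$ to replace $\langle\tau(x),\tau(y)\rangle$ by $\langle\tau(x),\tau(x)\rangle-\frac12\langle\Delta\tau,\Delta\tau\rangle$, where $\Delta\tau=\tau(y)-\tau(x)$. The first term is $n(n+1)r_0^{2n}$. It multiplies the density of points of $\B$ at distance $d$ from $x$, which is \cite{KP}
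\beq
\Omega_{(p-1)}d^{p-1}\left[1+\frac{2\K_1-K_i^2}{8p}\,d^2+O(d^4)\right].
\eeq
The second term, averaged over directions, is $-d^2\langle\partial_c\tau,\partial^c\tau\rangle/2p$ at leading order. The tensor $\partial_c(r_0^{-n}\tau)$ is traceless and orthogonal to $\tau$. Its tangent components are $2n\,u_{(a}D_{|c|}u_{b)}$ and its mixed components are $n\,u_bu^aK_{ca}{}^i-K_{cb}{}^i$. Also $\partial_cr_0=r_0\dot u_c$ and $D_cu_bD^cu^b=\omega_{AB}^2-\dot u_A^2$. Thus
\beq
-\frac12r_0^{-2n}\langle\partial_c\tau,\partial^c\tau\rangle
=-\frac{n^3(n+1)}{2}\dot u_A^2+n^2\left(\omega_{AB}^2-\dot u_A^2\right)+n(n+2)\K_2-\K_1\,.
\eeq
Under $\int dVr_0^{2n}$, (\ref{ray}) and the Gauss equation allow the replacement $\omega_{AB}^2\to2n\dot u_A^2+K^i\dot u_i-\K_2$. Setting $K^i=n\dot u^i$, we obtain
\beq\label{Qn}
\Q_n=\frac{n^2+n-4}{4}\K_1+2n\,\K_2+\frac{n^3(7-n)}{8}\K_3-\frac{n^2(n-1)(n-2)}{2}\,\dot u_A^2\,.
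\eeq

For $n<4$ and $\delta\to0$, the region $|x-y|<\delta$ therefore contributes to $\Fself$ the amount
\beq\label{near}
b_n\int dVr_0^{2n}\left[\frac{p(n+1)}{\delta^n}+\frac{\delta^{2-n}}{n-2}\,\Q_n\right],\qquad
b_n=\frac{C\,\Omega_{(p-1)}}{p}=\frac{\Gamma\left(\frac{n+p}{2}\right)}{8\,\Gamma\left(1+\frac n2\right)\Gamma\left(1+\frac p2\right)}\,.
\eeq
At $n=1$ there is no pole here or in $\Floc$, and the first correction is $\Fself$ alone.

\subsection{Codimension four}

At $n=2$ both (\ref{near}) and $\lambda_n$ have poles. Put $n=2+\eta$, and let $H_z=\psi(z+1)-\psi(1)$ be the harmonic number. To first subleading order in $\eta$,
\begin{gather}
b_n=\frac18\left[1+\frac\eta2\left(H_{p/2}-1\right)\right],\qquad
\lambda_n=\frac{1}{16\eta}\left[1+\eta\left(\ln4-\frac14\right)\right],\\
2\Q_n-\E_n=\eta\left(\frac52\K_1+2\K_2+10\K_3-4\dot u_A^2\right).
\end{gather}
In particular $2\Q_2=\E_2$. The residue of $\Fself$ is thus $\frac1{16}\int dVr_0^4\E_2$, and that of $\Floc$ is exactly the opposite. The poles cancel for every worldvolume.

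This cancellation was not imposed. One residue comes from regularity at the horizon and the other from linearized gravity in flat space. They agree in all three elastic coefficients, and the intrinsic term drops out of (\ref{Qn}) at $n=2$, as it must since $c_1$, $c_2$ and $c_3$ have no poles. The use of the probe equation in (\ref{Qn}) changes the action by a local term proportional to $K^i-n\dot u^i$, which is a redefinition of the position of the worldvolume. With this choice the limit $\eta\to0$ exists at fixed embedding. It is
\begin{align}
F_1=\lim_{\delta\to0}\Bigg\{&-\frac{p}{8\Omega_{(p-1)}}\iint_{|x-y|>\delta}dV_xdV_y\,\frac{\langle\tau(x),\tau(y)\rangle}{|x-y|^{p+2}}
+\int dVr_0^4\left[\frac{3p}{8\delta^2}+\frac{\E_2}{16}\left(\ln\frac{r_0}{4\delta}+\frac{H_{p/2}}{2}\right)\right]\Bigg\}\nonumber\\
&+\int dVr_0^4\left[\frac{\R}{4}+\frac{11}{4}\dot u_A^2-\frac12\omega_{AB}^2-\frac12\omega_{ij}^2+\frac{9}{64}\K_1+\frac{15}{32}\K_3\right].\label{n2}
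\end{align}
No constant is left undetermined. The dominant term is local,
\beq\label{leadlog}
F_1=-\frac{1}{16}\ln\frac{R}{r_0}\int dVr_0^4\,\E_2+O(\epsilon^2F_0)\,.
\eeq
Since $\E_2$ is a sum of squares, (\ref{dS}) shows that it always raises the entropy.

\section{Explicit solutions}

\subsection{Odd-spheres and black rings}

Take a round sphere $S^p\subset\mathbb{C}^{(p+1)/2}$ of radius $R$, with equal angular velocities $\Omega$. Equilibrium requires $\Omega^2R^2=p/(n+p)$ \cite{EHNO}, so $\epsilon=r_0/R=\sqrt{n/p}\;\ell\Omega$. In units $R=1$,
\beq
\K_1=p\,,\quad\K_2=\frac pn\,,\quad\K_3=\frac{p^2}{n^2}\,,\quad\R=n\,\omega_{AB}^2=p(p-1)\,,\quad\dot u_A=\omega_{ij}=0\,.
\eeq
For two points $x,y$, let $c$ and $\tilde c$ be the real and imaginary parts of their Hermitian product. Then
\beq
r_0^{-2n}\langle\tau(x),\tau(y)\rangle=(n+p-pc)^2+n+2p\,\tilde c^2-(1-c^2)\,.
\eeq
At fixed distance $d$ we have $c=1-d^2/2$, and the average of $\tilde c^2$ is $(1-c^2)/p$. The averaged kernel is $n(n+1)+(np+1)d^2+\frac14(p^2-1)d^4$. Each power is integrated with
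\beq
\int_{S^p}dV\,d^{\,z}=2^{z+p-1}\Omega_{(p-1)}\,B\!\left(\frac{z+p}{2},\frac p2\right),
\eeq
and the three terms combine through the identity
\begin{multline}
(n+1)(p-n)(p-n+2)-4(np+1)(p-n+2)+4(p^2-1)(n-2)\\
=(n+p)\left[(n+1)(n-2)+(n-7)p\right].
\end{multline}
The result is
\begin{align}
\frac{F_1}{F_0}={}&\left[\frac{p(p-1)(n-2)}{2n(n+2)}-\frac{p(n+p)(3n+4)}{n^2}\lambda_n\right]\epsilon^2\nonumber\\
&+\frac{(n+1)(n-2)+(n-7)p}{2^{n+3}}\;
\frac{\Gamma\left(1+\frac{n+p}{2}\right)\Gamma\left(1-\frac n2\right)}{\Gamma\left(1+\frac n2\right)\Gamma\left(2+\frac{p-n}{2}\right)}\;\epsilon^n\,.\label{sphere}
\end{align}

For $n=1$ this gives
\beq\label{n1sphere}
\frac{F_1}{F_0}=-\frac{3p+1}{4}\,\epsilon\,.
\eeq
The case $p=1$ can be tested against the exact black ring \cite{ER}. In terms of its shape parameter $\nu$, the balanced ring has $\epsilon=\Omega/2\kappa=\nu/\sqrt{1-\nu^2}$ and
\beq
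F=\frac M3=\frac{\pi}{4G\Omega^2}\,\frac{\nu}{1+\nu}=F_0\left(\sqrt{1+\epsilon^2}-\epsilon\right).
\eeq
The term $-\epsilon$ is precisely (\ref{n1sphere}). No information about this solution entered the matching.

For $n=2$ the limit of (\ref{sphere}) is
\beq
\frac{F_1}{F_0}=\frac{5p(p+2)}{32}\,\epsilon^2\left[\ln\frac\epsilon8+H_{p/2}+\frac14-\frac{3}{5p}\right].
\eeq
In particular, the six-dimensional black ring has
\beq\label{ring6}
F=F_0\left[1+\frac{15}{32}\,\epsilon^2\left(\ln\frac{\epsilon}{32}+\frac{33}{20}\right)+\dots\right],\qquad\epsilon=\frac{\sqrt2\,\Omega}{\kappa}\,.
\eeq
Direct evaluation of (\ref{n2}) gives the same answer. In that calculation the double integral contributes $\frac{3}{64}-\frac{3}{8\delta^2}-\frac{15}{32}\ln\frac4\delta$ to $F_1/(\epsilon^2F_0)$. In terms of the reduced area $a_{\rm H}$ and spin $j$ of \cite{EHNOR,AH1}, we have $\epsilon^2=1/(16j^3)$ at leading order, and (\ref{dS}) becomes
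\beq\label{aH}
a_{\rm H}(j)=\frac{1}{\sqrt j}\left[1+\frac{15}{1024\,j^3}\left(\ln\left(128\,j^{3/2}\right)-\frac{33}{20}\right)+\dots\right].
\eeq

For $p=1$ and $n\geq3$, the first line of (\ref{sphere}) is the result of \cite{AH1}. The second line vanishes for $p=1$ and all odd $n\geq3$. So the formula of \cite{AH1} for the seven-dimensional ring has an error of order $\epsilon^4$, rather than the $\epsilon^3$ expected from power counting. For even $n\geq4$ the pole in the second line must cancel against a local term of order $\epsilon^n$, and its residue is the coefficient of $\epsilon^n\ln\epsilon$.

\subsection{Ultraspinning Myers-Perry black holes}

A flat even-ball with equal angular velocities describes a Myers-Perry black hole \cite{EHNO,NH}. Although it has a boundary, it provides another test of (\ref{Fself}). The exact free energy divided by $F_0$ is a series in $\ell^2\Omega^2$, so for odd $n$ the self-energy should vanish.

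Set $\Omega=1$, $\nu=(n+p)/2$ and $j_\nu=q^{-\nu}J_\nu(q)$, where $q$ is the wavenumber along the ball. Let $\tilde q$ be the wavevector rotated by a right angle in every rotation plane. Up to a common factor, the Fourier transforms of the stress tensor are
\beq
\tau^{tt}=j_{\nu-1}+j_\nu\,,\qquad
\tau^{t\alpha}=-i\tilde q^\alpha j_\nu\,,\qquad
\tau^{\alpha\beta}=-\tilde q^\alpha\tilde q^\beta j_{\nu+1}\,,
\eeq
with trace $-(2\nu+1)j_\nu$. The kernel $|x|^{-n-p}$ transforms into a multiple of $q^n$, and $D-2=2\nu+1$. Hence $\Fself$ is proportional to the integral over $q>0$ of
\beq
q^{2\nu-1}\left[(j_{\nu-1}+j_\nu)^2-2q^2j_\nu^2+q^4j_{\nu+1}^2-(2\nu+1)j_\nu^2\right]
=\frac{d}{dq}\left(2qJ_\nu J_\nu'+J_\nu^2\right).
\eeq
The equality follows from the Bessel recurrences and Bessel's equation. The function being differentiated vanishes at $q=0$ and oscillates about zero at large $q$. With a smooth cutoff the integral is zero, as required.

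\subsection{Helical rings}

The helical rings of \cite{NH} lie along the curves $z_l=R_le^{im_l\sigma}$ in two or more rotation planes. The $m_l$ are positive integers without a common divisor, not all equal, and $\Omega_l=m_l\Omega$. Define
\beq
R^2=\sum_lm_l^2R_l^2\,,\qquad x_l=\frac{m_l^2R_l^2}{R^2}\,,\qquad\sum_lx_l=1\,.
\eeq
Since $F_0=2\pi R\,\ell^n(1-\Omega^2R^2)^{n/2}$, the probe equation fixes $\Omega^2R^2=1/(n+1)$ and leaves the $x_l$ free. These parameters set the ratios of the angular momenta. Ref.~\cite{NH} noted that corrections can lift moduli, but counted the helical rings among the solutions that survive. However, the $x_l$ are moduli at fixed $\kappa$ and $\Omega_l$, so (\ref{moduli}) applies to them. It cannot be evaded by detuning the $\Omega_l$, because the string must be a closed orbit of the rotation.

\emph{Seven or more dimensions.} Let $\bar m^2=\sum_lm_l^2x_l$. The intrinsic terms in (\ref{Floc}) vanish, and $\K_1=n\K_2=n^2\K_3=\bar m^2/R^2$. The matrix $\nabla k$ has squared norm $2\Omega^2\sum_lm_l^2$, of which $2\Omega^2\bar m^2$ comes from components with one leg along the string. The rest makes the cross-section rotate:
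\beq
\omega_{ij}^2=\frac{2}{nR^2}\Big(\sum_lm_l^2-\bar m^2\Big)\,.
\eeq
Rotation in planes not occupied by the ring only adds a constant to this. Therefore
\beq\label{helix}
\frac{\Floc}{F_0}=-\epsilon^2\Big(\frac1n\sum_lm_l^2+\beta_n\sum_lm_l^2x_l\Big)\,,\qquad
\beta_n=\frac{(n+1)(3n+4)}{n^2}\lambda_n-\frac1n\,.
\eeq
The bending and spin contributions to $\beta_n$ have opposite signs, but they do not cancel. Euler's products give
\beq
\frac{\Gamma(1+s)^2}{\Gamma(1+2s)}=\prod_{m\geq1}\left(1-\frac{s^2}{(m+s)^2}\right)>\frac{\sin\pi s}{\pi s}\,,
\eeq
and $(\sin\theta/\theta)^3>\cos\theta$ for $0<\theta<\pi/2$. So $2(n+2)\lambda_n>1$ for $n>2$, and hence $\beta_n>1/(2n)$.

For $n\geq3$ the leading potential on the moduli space is thus linear and not constant. It has no critical point with all $x_l>0$. If some $x_l$ vanish, the same argument applies to the planes that remain, unless their $m_l$ are equal and the ring is planar.

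\emph{Six dimensions.} By (\ref{leadlog}), $F_1/F_0=\frac{15}{32}\,\epsilon^2\ln\epsilon\sum_lm_l^2x_l+O(\epsilon^2)$. The remainder is a smooth function of the $x_l$ as long as the curve is embedded, so again (\ref{moduli}) fails at small $\epsilon$. We conclude that \emph{in $D\geq6$ no family of stationary black rings approaches an embedded non-planar helix in the thin limit}.

\emph{Five dimensions.} A string in equilibrium, with unit tangent $\mathbf{e}$, has $\tau^{tt}=(n+2)r_0^n$, $\tau^{t\alpha}=\sqrt{n+1}\,r_0^n\mathbf{e}^\alpha$ and no spatial stress. For $n=1$ the first correction is then
\beq
\Fself=-\frac{r_0^2}{2\pi}\,\FP\oint\!\!\oint dV_xdV_y\,\frac{1+|\mathbf{e}(x)-\mathbf{e}(y)|^2}{|x-y|^2}\,.
\eeq
Up to an additive constant, the first term in the integral is O'Hara's M\"obius energy of the curve \cite{knots}. There are two rotation planes. Take $m_1<m_2$, put $x=x_2$, and let $A_l=4\sin^2(m_l\sigma/2)/m_l^2$. Then $F_1/F_0=-\epsilon\,U(x)$, where
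\begin{align}
U&=\int_0^{2\pi}\frac{d\sigma}{2\pi}\left[\frac{1+(1-x)m_1^2A_1+xm_2^2A_2}{(1-x)A_1+xA_2}-\frac{1}{4\sin^2(\sigma/2)}\right],\\
\frac{dU}{dx}&=\int_0^{2\pi}\frac{d\sigma}{2\pi}\,\frac{A_1-A_2+(m_2^2-m_1^2)A_1A_2}{\left[(1-x)A_1+xA_2\right]^2}\,.
\end{align}
The term subtracted in $U$ has zero finite part.

If $m_1=1$, then $A_1\geq A_2$ and $dU/dx>0$, so no helix is stationary. For example, $(m_1,m_2)=(1,2)$ has $U=4+(13x-12)/(4\sqrt{1-x})$. If $m_1\geq2$, the curve tends to a multiply covered circle at both ends of the interval $0<x<1$, and $U\to+\infty$ there. Since $U$ is analytic in between, it has at least one critical point, and its critical points are isolated. Only these shapes satisfy (\ref{moduli}). For them the ratio $J_1/J_2=m_2(1-x)/(m_1x)$ is fixed by self-gravity.

\section{Discussion and outlook}

The results have three limitations.

(I) They are derived within the effective theory, which assumes that the solution has an asymptotic expansion in $\epsilon$. For $n=2$ we have also used the continuity in dimension on which dimensional regularization rests. We have not proved that exact solutions exist. In particular (\ref{moduli}) is a necessary condition, which we have not shown to be sufficient.

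(II) The exclusion of helical rings concerns shapes and winding numbers that stay fixed as $\epsilon\to0$. Two strands at a distance $d\ll R$ have a mutual energy of relative size $(r_0/d)^n$. This can compete with (\ref{helix}) if $d/R$ tends to zero together with $\epsilon$. Such degenerating families are not ruled out, and so neither are black holes with a single rotational symmetry.

(III) We have taken $\B$ to have no boundary. Near an edge $r_0$ vanishes and the derivative expansion breaks down. The even-ball is consistent with (\ref{Fself}), but general edges need a separate matching.

Within these limits, the way in which a thin black hole first departs from a probe is decided by its codimension:

(i) $n=1$: the correction is of order $\epsilon$ and non-local. It is the self-energy (\ref{Fself}).

(ii) $n=2$: the correction is of order $\epsilon^2\ln\epsilon$. Elasticity and self-gravity cannot be separated, and their sum is (\ref{n2}).

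(iii) $n\geq3$: the correction is of order $\epsilon^2$ and local. Self-gravity supplies the first odd power of $\epsilon$ or the first logarithm.

A natural next step is to compare (\ref{aH}) with the numerical six-dimensional rings of \cite{num}, which we have not done. Another is the term of order $\epsilon^2$ for $n=1$. It requires the cubic graviton vertex, and for the five-dimensional ring it must give $\frac12\epsilon^2F_0$.

\begin{thebibliography}{99}

\bibitem{EHNO}
R.~Emparan, T.~Harmark, V.~Niarchos and N.~A.~Obers,
``World-volume effective theory for higher-dimensional black holes,''
Phys.\ Rev.\ Lett.\ {\bf 102} (2009) 191301 [arXiv:0902.0427].

\bibitem{Essentials}
R.~Emparan, T.~Harmark, V.~Niarchos and N.~A.~Obers,
``Essentials of blackfold dynamics,''
JHEP {\bf 1003} (2010) 063 [arXiv:0910.1601].

\bibitem{EHNOR}
R.~Emparan, T.~Harmark, V.~Niarchos, N.~A.~Obers and M.~J.~Rodriguez,
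``The phase structure of higher-dimensional black rings and black holes,''
JHEP {\bf 0710} (2007) 110 [arXiv:0708.2181].

\bibitem{CE}
J.~Camps and R.~Emparan,
``Derivation of the blackfold effective theory,''
JHEP {\bf 1203} (2012) 038 [arXiv:1201.3506].

\bibitem{NH}
R.~Emparan, T.~Harmark, V.~Niarchos and N.~A.~Obers,
``New horizons for black holes and branes,''
JHEP {\bf 1004} (2010) 046 [arXiv:0912.2352].

\bibitem{ACHO}
J.~Armas, J.~Camps, T.~Harmark and N.~A.~Obers,
``The Young modulus of black strings and the fine structure of blackfolds,''
JHEP {\bf 1202} (2012) 110 [arXiv:1110.4835].

\bibitem{Armas}
J.~Armas,
``How fluids bend: the elastic expansion for higher-dimensional black holes,''
JHEP {\bf 1309} (2013) 073 [arXiv:1304.7773].

\bibitem{AH2}
J.~Armas and T.~Harmark,
``Constraints on the effective fluid theory of stationary branes,''
JHEP {\bf 1410} (2014) 063 [arXiv:1406.7813].

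\bibitem{CCGS}
M.~M.~Caldarelli, J.~Camps, B.~Gout\'eraux and K.~Skenderis,
``AdS/Ricci-flat correspondence and the Gregory-Laflamme instability,''
arXiv:1211.2815.

\bibitem{AH1}
J.~Armas and T.~Harmark,
``Black holes and biophysical (mem)-branes,''
arXiv:1402.6330.

\bibitem{AP}
J.~Armas and E.~Parisini,
``Instabilities of thin black rings: closing the gap,''
arXiv:1901.09369.

\bibitem{num}
B.~Kleihaus, J.~Kunz and E.~Radu,
``Black rings in six dimensions,''
Phys.\ Lett.\ B {\bf 718} (2013) 1073 [arXiv:1205.5437].

O.~J.~C.~Dias, J.~E.~Santos and B.~Way,
``Rings, ripples, and rotation: connecting black holes to black rings,''
JHEP {\bf 1407} (2014) 045 [arXiv:1402.6345].

\bibitem{EFT}
W.~D.~Goldberger and I.~Z.~Rothstein,
``An effective field theory of gravity for extended objects,''
Phys.\ Rev.\ D {\bf 73} (2006) 104029 [arXiv:hep-th/0409156].

Y.~Z.~Chu, W.~D.~Goldberger and I.~Z.~Rothstein,
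``Asymptotics of d-dimensional Kaluza-Klein black holes: beyond the Newtonian approximation,''
JHEP {\bf 0603} (2006) 013 [arXiv:hep-th/0602016].

B.~Kol and M.~Smolkin,
``Classical effective field theory and caged black holes,''
Phys.\ Rev.\ D {\bf 77} (2008) 064033 [arXiv:0712.2822].

\bibitem{BCM}
R.~A.~Battye, B.~Carter and A.~Mennim,
``Linearized self-forces for branes,''
arXiv:hep-th/0412053.

\bibitem{KS}
B.~Kol and M.~Smolkin,
``Black hole stereotyping: induced gravito-static polarization,''
JHEP {\bf 1202} (2012) 010 [arXiv:1107.3764].

\bibitem{knots}
J.~O'Hara, ``Energy of a knot,'' Topology {\bf 30} (1991) 241.

J.-L.~Brylinski, ``The beta function of a knot,'' Int.\ J.\ Math.\ {\bf 10} (1999) 415.

\bibitem{MP}
R.~C.~Myers and M.~J.~Perry,
``Black holes in higher dimensional space-times,''
Annals Phys.\ {\bf 172} (1986) 304.

R.~Emparan and R.~C.~Myers,
``Instability of ultra-spinning black holes,''
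JHEP {\bf 0309} (2003) 025 [arXiv:hep-th/0308056].

\bibitem{KP}
L.~Karp and M.~Pinsky,
``Volume of a small extrinsic ball in a submanifold,''
Bull.\ London Math.\ Soc.\ {\bf 21} (1989) 87.

\bibitem{ER}
R.~Emparan and H.~S.~Reall,
``A rotating black ring in five dimensions,''
Phys.\ Rev.\ Lett.\ {\bf 88} (2002) 101101 [arXiv:hep-th/0110260];
``Black rings,''
Class.\ Quant.\ Grav.\ {\bf 23} (2006) R169 [arXiv:hep-th/0608012].

\end{thebibliography}
\end{document}
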